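\documentclass[reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\O{\mathcal{O}}
\def\R{\mathcal{R}}
\def\U{\mathcal{U}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\PP{\mathbb{P}}
\def\RG{\mathbf{R}\Gamma}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\hgt}{ht}
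\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fitt}{Fitt}

\title{Rees algebras of linearly presented ideals and modules\\ without residual conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a linearly presented module of projective dimension one over $k[x_1,\ldots,x_d]$, for instance a linearly presented perfect ideal of height two. Every space of linear forms determines a Jacobian dual matrix whose maximal minors are equations of the Rees algebra of $E$. We prove that these minors and the equations of the symmetric algebra generate the defining ideal as soon as they do so up to radical, and we express this as a numerical condition extending $G_d$. The Rees algebra is then Cohen-Macaulay and all powers of $E$ have linear resolutions. We assume no condition $G_s$, and nothing about the number or the heights of the primes where $G_s$ fails. The proof rests on a perfection theorem for residual intersections along an arbitrary subspace arrangement.
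\end{abstract}

\maketitle

\section{Introduction}

The Rees algebra $\R(I)=R[It]$ of an ideal $I$ is the coordinate ring of the blowup along $I$. If $I$ is generated by forms of one degree, it is also the coordinate ring of the graph of the rational map they define. More generally, the Rees algebra $\R(E)$ of a module over a domain $R$ is its symmetric algebra modulo torsion. Writing $\R(E)=R[T_1,\ldots,T_n]/\J$, the implicitization problem asks for generators of the \textit{defining ideal} $\J$. The syzygies of $E$ give the ideal $\L\subseteq\J$ of the symmetric algebra, and the difficulty is to find the remaining equations.

We take $R=k[x_1,\ldots,x_d]$, with $k$ any field and $\m=(x_1,\ldots,x_d)$. We let $E$ be the cokernel of an $n\times m$ matrix $\varphi$ of linear forms of rank $m<n$, and put $e=n-m$. The torsion-free modules with $e=1$ are the linearly presented perfect ideals of height two. The generators of $\L$ are the entries of $[T_1\ldots T_n]\cdot\varphi=[x_1\ldots x_d]\cdot B$, where $B$ is the \textit{Jacobian dual} of Vasconcelos \cite{Va}. Following Artin and Nagata \cite{AN}, $E$ satisfies $G_s$ if $\mu(E_\p)\le\hgt\p+e-1$ whenever $1\le\hgt\p\le s-1$. Under $G_d$, one has $\J=\L+I_d(B)$ and $\R(E)$ is Cohen-Macaulay, by Morey and Ulrich \cite{MU} for ideals and by Simis, Ulrich, and Vasconcelos \cite{SUV} for modules.

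Much recent work aims at removing $G_d$. Nguyen \cite{Ng14,Ng17}, D\'oria, Ramos, and Simis \cite{DRS}, and Costantini, Price, and Weaver \cite{CPW1} found the equations under $G_{d-1}$ when $\varphi$ has rank one modulo $d-1$ variables. The rank one hypothesis forces the locus where $G_d$ fails to be irreducible, and it is kept in the extension to $G_s$ in \cite{CPW2}. Without it, Fiel, Ramos, and Simis \cite{FRS} showed that ideals satisfying $G_{d-1}$ are of fiber type, and asked when the equations of the fiber are determinantal. By quite different methods, Garrousian, Simis, and Toh\u{a}neanu \cite{GST} found the equations and proved the Cohen-Macaulay property for the ideal of $(n-1)$-fold products of $n$ linear forms, which may fail $G_s$ along many subspaces. Some hypothesis is unavoidable: for a general statement about linear matrices, the Cohen-Macaulay property \cite[4.14]{DRS}, fiber type \cite[2.6]{BCV}, and linearity of the powers \cite[3.11]{BCV} all have counterexamples.

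The hypothesis we use comes from taking all Jacobian duals at once. For a nonzero subspace $F\subseteq R_1$, consider the $k$-linear combinations of the columns of $\varphi$ whose entries lie in $F$. Let $B_F$ be the Jacobian dual of a basis of these columns with respect to a basis of $F$. By Cramer's rule, $\J$ contains
$$\D=\L+\sum_F I_{\dim F}(B_F).$$
For a prime $\p$ of $R$, let $\delta_\p$ be the height of the ideal that $\D$ generates in the polynomial ring $\Sym(E)\otimes_Rk(\p)$. Our main result decides when these equations are all the equations.

\begin{thmx}[{\rm Theorem \ref{main}}]\label{thmA}
Let $\varphi$ be any $n\times m$ matrix of linear forms of rank $m<n$, and let $E=\coker\varphi$. The following are equivalent.
\begin{itemize}
\item[(a)] $\J=\D$.
\item[(b)] $\J=\sqrt{\D}$.
\item[(c)] $\mu(E_\p)\le\hgt\p+e-1+\delta_\p$ for every homogeneous prime $\p\ne0,\m$.
\end{itemize}
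If they hold, then $\R(E)$ is Cohen-Macaulay, $E$ is of fiber type, and for every $j$ the $j^{\text{th}}$ power of $E$ has a linear resolution of length at most $j$.
\end{thmx}

Condition (c) without the term $\delta_\p$ is $G_d$, so Theorem \ref{thmA} contains the theorems of \cite{MU,SUV} just quoted. Under $G_{d-1}$ it becomes one height computation at each of finitely many points, whatever the ranks of $\varphi$ at those points (Corollary \ref{Gd-1}). In rank one the condition is automatic, which recovers the description of $\J$ in \cite{CPW1}. Beyond $G_{d-1}$, the theorem applies to a general matrix whose columns have entries in arbitrarily prescribed subspaces. It also applies to a family attached to any subspace arrangement, which includes the ideals of \cite{GST} (Corollary \ref{arrangements}). We do not determine $\J$ when (c) fails, but Example \ref{counter} shows that the formula proposed for that situation in \cite[Question 3.13]{CPW1} is false.

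The proofs in \cite{CPW1,CPW2} use the fact that residual intersections of a complete intersection are Cohen-Macaulay \cite{BKM,HU}. Our second result extends this fact from one complete intersection to an arrangement of them. It needs no linearity, and so it also applies to nonlinear presentations (Corollary \ref{nonlinear}).

\begin{thmx}[{\rm Corollary \ref{local}}]\label{thmB}
Let $(Q,\n)$ be a Noetherian local ring containing a field $k$, and let $U,V$ be finite-dimensional $k$-vector spaces with $m=\dim U$. Let $\Sigma$ be a finite set of nonzero subspaces of $V$ that contains $V$ and is closed under sums. Let $U_F\subseteq U$, for $F\in\Sigma$, be subspaces that increase with $F$, with $U_V=U$. Suppose that $x\colon V\to\n$ and $B\colon U\to V\otimes_k\n$ are $k$-linear maps with $B(U_F)\subseteq F\otimes_k\n$, and write $B_F$ for the resulting $\dim F\times\dim U_F$ matrix over $Q$. If the ideal
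$$I_1(x\cdot B)+\sum_{F\in\Sigma}I_{\dim F}(B_F)$$
has grade at least $m$, then it is perfect of grade $m$.
\end{thmx}

To prove this, we modify the Koszul complex of $\L$ on the wonderful model of the arrangement \cite{DP} and push it forward. Pushing forward Koszul complexes is the technique of Kempf, Lascoux, and Weyman \cite{We}, and a related construction for residual intersections of a single ideal appears in \cite{BH}. For hyperplane arrangements, our vector bundle is related to the tautological bundles of matroids, whose exterior powers are studied in \cite{BF,Eur}. In our generality the bundle need not be positive in any sense, and we use no vanishing theorem of Kodaira type. Instead we bound the \textit{degrees} of the syzygies of its exterior powers. Once the pushforward is known to be acyclic, this bound forces it to have the right \textit{length}.

Section \ref{prelim} sets up Jacobian duals and wonderful models. Section \ref{residual} proves Theorem \ref{thmB}, the key step being Proposition \ref{key}. Section \ref{rees} proves Theorem \ref{thmA}, gives the applications, and ends with an example and a question.

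\section{Preliminaries}\label{prelim}

Throughout, $V$ and $W$ are $k$-vector spaces of dimensions $d$ and $n$. We put
$$R=\Sym V=k[x_1,\ldots,x_d],\qquad A=\Sym W=k[T_1,\ldots,T_n],\qquad S=R\otimes_kA.$$
The ring $S$ is bigraded by $x$-degree and $T$-degree, in that order. Complexes are indexed homologically, so $H_h=H^{-h}$. For a bounded complex $M$ with finitely generated graded homology, $\Tor_h(M,k)$ records the generators of the $h^{\text{th}}$ term of its minimal free resolution. In particular, if $\Tor_h(M,k)=0$ for $h<h_0$, then $H_h(M)=0$ for $h<h_0$.

\subsection{Blowup algebras}
Let $E$ be the cokernel of an $n\times m$ matrix $\varphi$ of linear forms of rank $m<n$. Then $\Sym(E)=S/\L$, where $\L$ is generated by the entries of $[\ell_1\ldots\ell_m]=[T_1\ldots T_n]\cdot\varphi$. The defining ideal $\J$ of $\R(E)$ consists of the elements of $S$ that a nonzero element of $R$ multiplies into $\L$. It is a prime of height $m$ with $\J\cap R=0$.

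The $j^{\text{th}}$ \textit{power} of $E$ is the component of $\R(E)$ of $T$-degree $j$. The \textit{special fiber ring} is $\F(E)=\R(E)/\m\R(E)$. The module $E$ is of \textit{fiber type} if $\J$ is generated by $\L$ and elements of $A$.

\subsection{Systems of Jacobian duals}

\begin{defn}
A \textit{system} on $V$ consists of a finite set $\Sigma$ of nonzero subspaces of $V$, a finite-dimensional vector space $U$, and subspaces $U_F\subseteq U$ for $F\in\Sigma$. We require that $\Sigma$ be closed under sums, that $U_F\subseteq U_G$ whenever $F\subseteq G$, and, if $V\ne0$, that $V\in\Sigma$ and $U_V=U$. We write $c_F=\dim F$ and $\p_F=FR$, and we denote the system by $\Sigma$ as well.
\end{defn}

Each $F\in\Sigma$ gives two further systems. The \textit{restriction} $\Sigma|F$ is the system on $F$ formed by the members $G\subseteq F$, with the spaces $U_G\subseteq U_F$. The \textit{contraction} $\Sigma/F$ is the system on $V/F$ formed by the $H/F$ with $H\supsetneq F$, with the spaces $U_H/U_F\subseteq U/U_F$.

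\begin{defn}\label{defD}
A linear map $\ell\colon U\to V\otimes W=S_{(1,1)}$ is \textit{compatible} with $\Sigma$ if $\ell(U_F)\subseteq F\otimes W$ for all $F\in\Sigma$. Given bases $y_1,\ldots,y_c$ of $F$ and $u_1,\ldots,u_p$ of $U_F$, the \textit{Jacobian dual} $B_F$ is the unique matrix of linear forms in $A$ with $[\ell(u_1)\ldots\ell(u_p)]=[y_1\ldots y_c]\cdot B_F$. We put
$$\L=\ell(U)S,\qquad \D=\L+\sum_{F\in\Sigma}I_{c_F}(B_F).$$
\end{defn}

These ideals do not depend on the bases, and $I_{c_F}(B_F)=0$ if $\dim U_F<c_F$. Cramer's rule gives
\begin{equation}\label{cramer}
\p_F\cdot I_{c_F}(B_F)\subseteq\L .
\end{equation}

\subsection{Wonderful models}
List $\Sigma$ as $F_1=V,F_2,\ldots,F_N$ in order of non-increasing dimension, and let $L_F\subseteq Y_0=\spec R$ be the linear space defined by $\p_F$. Let $Y_s$ be the blowup of $Y_{s-1}$ along the strict transform of $L_{F_s}$. We write $D_{F_s}$ for the exceptional divisor, which is the center itself when $c_{F_s}=1$, and also for its pullbacks to the later stages. Put
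$$\Xi_F=\sum_{H\supseteq F}D_H .$$
The variety $Y=Y_N$ is the maximal \textit{wonderful model} of De Concini and Procesi \cite{DP}. We recall the properties that we need, with their short proof.

\begin{lemma}\label{wonderful}
Let $F=F_s$, let $X\subseteq Y_{s-1}$ be the center of the $s^{\text{th}}$ blowup, and let $\Theta=\sum_{H\supsetneq F}D_H$.
\begin{itemize}
\item[(a)] $X$ is smooth of codimension $c_F$, and $\p_F\O_{Y_{s-1}}=\I_X\cdot\O(-\Theta)$. Hence $\I_X/\I_X^2\cong F\otimes\O_X(\Theta)$ and $\p_F\O_{Y_s}=\O(-\Xi_F)$.
\item[(b)] $X$ is disjoint from $D_H$ if $H$ precedes $F$ and does not contain it. Hence $D_G\cap D_H=\emptyset$ unless $G$ and $H$ are comparable.
\item[(c)] $X\to L_F$ is the wonderful model of $\Sigma/F$, and $D_H$ restricts to $D_{H/F}$ for $H\supsetneq F$.
\end{itemize}
\end{lemma}

\begin{proof}
We show by induction on $t$, for all $s>t$ at once, that the strict transform of $L_F$ in $Y_t$ is smooth with ideal $\p_F\O(\sum D_H)$, where $H$ runs over those of $F_1,\ldots,F_t$ that contain $F$. Let $H=F_t$.

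If $H\supset F$, the center of the $t^{\text{th}}$ blowup is a smooth proper subvariety of the strict transform of $L_F$. The latter is therefore blown up along this center, and its ideal acquires the factor $\O(-D_H)$ exactly once.

Otherwise $F+H$ precedes $H$. On $Y_{t-1}$, the ideals of the strict transforms of $L_F$ and $L_H$ then contain $\p_F\O(\Xi_{F+H})$ and $\p_H\O(\Xi_{F+H})$, whose sum is $\p_{F+H}\O(\Xi_{F+H})=\O$. So the two strict transforms are disjoint. All assertions follow.
\end{proof}

Since the centers are smooth, pulling back a vector bundle from $Y_{s-1}$ to $Y_s$ does not change its cohomology. In particular $\RG(Y,\O_Y)=R$. The scaling action on $\spec R$ lifts to every $Y_s$, and it grades all the cohomology below by $x$-degree.

\section{Residual intersections along a subspace arrangement}\label{residual}

Fix a system $\Sigma$, and give $U$ the $x$-degree one. Inside $U\otimes_k\mathrm{Quot}(R)$, define sheaves on $Y_s$ by
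$$\U_s=U\otimes\O_{Y_s}+\sum_{t\le s}U_{F_t}\otimes\O(\Xi_{F_t}),\qquad \U=\U_N .$$

These sheaves are vector bundles. Indeed, let $y\in Y_s$. By Lemma \ref{wonderful}(b), the subspaces whose divisors contain $y$ form a chain $G_1\supsetneq\cdots\supsetneq G_r$. Let $\zeta_i$ be a local equation of $D_{G_1}+\cdots+D_{G_i}$, and put $\zeta_0=1$, $U_{G_0}=U$, and $U_{G_{r+1}}=0$. Each $\Xi_F$ has local equation $\zeta_i$, where $i$ is the largest index with $F\subseteq G_i$, or $i=0$ if there is none. So near $y$,
\begin{equation}\label{basis}
\U_s=\bigoplus_{i=0}^r \zeta_i^{-1}\,U^{(i)}\otimes\O,\qquad\text{where } U_{G_i}=U^{(i)}\oplus U_{G_{i+1}} .
\end{equation}

For $F\in\Sigma$, the surjection $F\otimes\O_Y\to\O(-\Xi_F)$ defines a morphism $\tau_F\colon Y\to\PP^{c_F-1}$, and $U_F\otimes\tau_F^*\O(-1)\subseteq\U$. With $c=c_F$, we obtain a map
$$\theta_F\colon\ \bw{c}U_F\otimes H^{c-1}(\PP^{c-1},\O(-c))\longrightarrow H^{c-1}(Y,\bw{c}\U).$$

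\begin{prop}\label{key}
Let $\G^i=\RG(Y,\bw{i}\U)$.
\begin{itemize}
\item[(a)] If $\Tor^R_h(\G^i,k)_t\ne0$, then $0\le t\le i$ and $h\ge t-i$. The last inequality is strict if $t<i$.
\item[(b)] Let $i\ge1$. Then $H^j(Y,\bw{i}\U)=0$ for $j\ge i$. The $R$-module $H^{i-1}(Y,\bw{i}\U)$ is generated by the images of the maps $\theta_F$ with $c_F=i$, together with $U$ if $i=1$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $d$, for all systems at once. On $Y_0$ the cohomology of $\bw{i}\U_0$ is the free module $\bw{i}U\otimes R$, which has only $(h,t)=(0,i)$. This settles the case $d=0$. In general we follow the cohomology from $Y_0$ to $Y_N$.

Let $F=F_s$, $c=c_F$, and $D=D_F$. Let $\sigma\colon Y_s\to Y_{s-1}$ be the blowup, and let $X$ and $\Theta$ be as in Lemma \ref{wonderful}. The bundles $\bw{i}\U_{s-1}$ and $\sigma^*\bw{i}\U_{s-1}$ have the same cohomology, so we must study
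$$\mathcal Q=\bw{i}\U_s\,/\,\sigma^*\bw{i}\U_{s-1}.$$

By \eqref{basis} and Lemma \ref{wonderful}(b), the sheaf $\mathcal P=U_F\otimes\O(\Theta)$ is a subbundle of $\U_{s-1}$ near $X$. By Lemma \ref{wonderful}(c), the restriction $\U'$ of $\U_{s-1}/\mathcal P$ to $X$ is the bundle associated with $\Sigma/F$. Near $D$ we have $\U_s=\sigma^*\U_{s-1}+\sigma^*\mathcal P(D)$. We filter $\mathcal Q$ first by the order $q$ of the pole along $D$, and then by the number $j$ of factors from $\mathcal P$. The graded pieces are
$$\mathcal Q_{q,j}=\sigma^*\big(\bw{j}U_F\otimes\O_X(j\Theta)\otimes\bw{i-j}\U'\big)\otimes\O_D(qD),\qquad 1\le q\le j\le i .$$

The divisor $D$ is the projective bundle over $X$ associated with $F\otimes\O_X(\Theta)$, and $\O_D(D)$ is its $\O(-1)$. Hence $\mathbf R\sigma_*\O_D(qD)=0$ for $1\le q<c$, while for $q\ge c$,
$$\mathbf R\sigma_*\O_D(qD)=\big(\Sym^{q-c}F\otimes\bw{c}F\big)^*\otimes\O_X(-q\Theta)[1-c].$$
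So $\mathcal Q_{q,j}$ has no cohomology if $q<c$. If $q\ge c$, then $\mathbf R\sigma_*\mathcal Q_{q,j}$ is a direct sum of copies of
\begin{equation}\label{piece}
\O_X((j-q)\Theta)\otimes\bw{i-j}\U'\,[1-c],
\end{equation}
with the grading shifted so that the rational section $1$ of the first factor has $x$-degree $j-q$.

Now enlarge the system $\Sigma/F$ by adding a summand $k^{j-q}$ to $U/U_F$ and to every $U_H/U_F$. The bundle of the enlarged system is $\U''=\U'\oplus\big(k^{j-q}\otimes\O_X(\Theta)\big)$. Thus \eqref{piece} is, as a graded object, a direct summand of $\bw{i-q}\U''[1-c]$.

By induction, the nonzero components of $\Tor^{R/\p_F}(\RG(X,\bw{i-q}\U''),k)$ occur at pairs $(h',t')$ with
$$0\le t'\le i-q,\qquad h'\ge t'-(i-q),$$
the last inequality being strict if $t'<i-q$. Passing from $R/\p_F$ to $R$ tensors Tor with the exterior algebra of $F$. Therefore the nonzero components of $\Tor^R(\RG(\mathcal Q_{q,j}),k)$ occur at pairs
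$$(h,t)=(h'+p+1-c,\ t'+p),\qquad 0\le p\le c .$$
Since $q\ge c$, these satisfy
\begin{equation}\label{bounds}
0\le t\le i-q+c\le i,\qquad h-t\ \ge\ q-c+1-i\ \ge\ 1-i .
\end{equation}
The long exact sequences of Tor now give (a).

For $i\ge1$, part (a) implies $h\ge1-i$, which is the vanishing in (b). If $h=1-i$ in \eqref{bounds}, then $t=t'=0$, $q=c$, and $h'=t'-(i-q)$. The last equality requires $t'=i-q$, so $i=c$. Hence $H^{i-1}(\mathcal Q)=0$ unless $i=c$.

If $i=c$, the only piece with cohomology is the quotient $\mathcal Q_{c,c}=\bw{c}U_F\otimes\O_D(c\,\Xi_F)$. The morphism $\tau_F$ is already defined on $Y_s$, and on $D=X\times\PP^{c-1}$ it is the projection. As $\RG(X,\O_X)=R/\p_F$, we get
$$H^{c-1}(\mathcal Q)=\bw{c}U_F\otimes H^{c-1}(\PP^{c-1},\O(-c))\otimes R/\p_F ,$$
and this module is generated by the image of $\theta_F$. So in every case $H^{i-1}(\bw{i}\U_s)$ is generated by the image of $H^{i-1}(\bw{i}\U_{s-1})$, together with the image of $\theta_F$ if $i=c$. This proves (b).
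\end{proof}

For the rest of the section we work in the following setting.

\begin{set}\label{setting}
Let $\Sigma$ be a system on $V\ne0$ with $\dim U=m$, let $\ell\colon U\to V\otimes W$ be compatible with it, and let $\D$ be as in Definition \ref{defD}. Since $\ell(U_F)\subseteq F\otimes W$ and $\p_F\O_Y=\O(-\Xi_F)$, the map $\ell$ extends to
$$\widetilde\varphi\colon\U\longrightarrow W\otimes\O_Y .$$
Let $\K$ be the Koszul complex of $\widetilde\varphi$ on $Y\times\spec A$, with terms $\K_i=\bw{i}\U\otimes_kA(-i)$ for $0\le i\le m$. Let $\C=\RG(\K)$, a complex of bigraded $S$-modules.
\end{set}

\begin{prop}\label{complex}
In Setting \ref{setting}, the following statements hold.
\begin{itemize}
\item[(a)] $\Tor^S_h(\C,k)_{(t,b)}=\Tor^R_{h-b}(\G^b,k)_t$. This vanishes unless $0\le t\le b\le m$ and $t\le h$.
\item[(b)] $H_h(\C)=0$ for $h<0$, and $H_0(\C)=S/\D$.
\item[(c)] If $H_h(\C)_\p=0$ for all $h>0$ and all primes $\p\ne\m$ of $R$, then $H_h(\C)=0$ for all $h>0$.
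\end{itemize}
\end{prop}

\begin{proof}
The complex $\C$ is filtered with pieces $\G^i\otimes_kA(-i)[i]$, and the Tor of the $i^{\text{th}}$ piece is concentrated in $T$-degree $i$. So (a) follows from Proposition \ref{key}(a), and it gives the first part of (b).

Next consider the spectral sequence $\mathsf E^1_{i,j}=H^j(Y,\bw{i}\U)\otimes_kA(-i)\Rightarrow H_{i-j}(\C)$. By Proposition \ref{key}(b), its only nonzero term with $j\ge i$ is $\mathsf E^1_{0,0}=S$. Hence every element of $\mathsf E^1_{i,i-1}$ is a cycle until page $i$, and $H_0(\C)$ is the quotient of $S$ by the images of the differentials $d^i\colon\mathsf E^i_{i,i-1}\to\mathsf E^i_{0,0}$. It suffices to evaluate these on the generators listed in Proposition \ref{key}(b). On $U$, the differential $d^1$ is $\ell$.

For $F\in\Sigma$ and $c=c_F$, the matrix $B_F$ defines a map $U_F\otimes\O(-1)\to W\otimes\O$ on $\PP^{c-1}$. The pullback of its Koszul complex under $\tau_F$ maps to $\K$, and this induces a morphism of spectral sequences. On $\PP^{c-1}$, the differential
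$$d^c\colon\ \bw{c}U_F\otimes H^{c-1}(\O(-c))\otimes A\longrightarrow A$$
is given by the maximal minors of $B_F$, as in the geometric construction of the Eagon-Northcott complex \cite[Section 6.1]{We}. (By functoriality one may take $B_F$ generic and square. Then $d^c$ is a form of degree $c$ that vanishes exactly on the singular matrices.) So the image of $\theta_F$ contributes precisely $I_c(B_F)$, which proves (b).

For (c), observe that $Y_1$ is the total space of $\O(-1)$ on $\proj R$, and that all later centers are pulled back from $\proj R$. Hence $Y$ is covered by invariant affine open sets $\spec O[z]$, where $O$ has degree zero and $z\in V$ is an equation of $D_V$. We may assume that on each of them every $\Xi_F$ is defined by an element of $F$. As $U$ has degree one, the sections of $\bw{i}\U$ on such a set form a torsion-free module generated in degree zero. Inverting $z$ therefore changes nothing in nonnegative degrees.

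Since $D_V$ is the preimage of the origin, it follows that the homology of $\C$ lives in nonnegative $x$-degrees, and that in these degrees the map
$$\C\longrightarrow\RG\big((\spec R\setminus\{\m\})\times\spec A,\ \C\big)$$
is a quasi-isomorphism. Under the hypothesis of (c), the target is the cohomology of a sheaf, so it has no homology in positive degrees.
\end{proof}

Away from the origin, $\C$ is built from a smaller system. For $F\in\Sigma$, let $\C_F$ and $\D_F$ be the complex and the ideal over $S_F=\Sym F\otimes_kA$ associated with $\Sigma|F$ and $\ell|_{U_F}$. For $F=0$ put $U_F=0$, $\C_F=S_F=A$, and $\D_F=0$.

\begin{lemma}\label{localize}
Let $\p$ be a prime of $R$, let $F$ be the sum of the members of $\Sigma$ contained in $\p$, and write $U=U_F\oplus U'$. Then $\C_\p$ is the tensor product of $\C_F\otimes_{S_F}S_\p$ with the Koszul complex on $\ell(U')$. In particular, $\D_\p=(\D_F,\ell(U'))S_\p$.
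\end{lemma}

\begin{proof}
Over $R_\p$, the spaces $L_G$ with $G\not\subseteq F$ are empty. So over $R_\p$, the variety $Y$ is obtained from the wonderful model of $\Sigma|F$ by flat base change, and $\U$ is the direct sum of $U'\otimes\O$ and the bundle of $\Sigma|F$. Now take Koszul complexes and cohomology, and use Proposition \ref{complex}(b).
\end{proof}

\begin{thm}\label{perfect}
In Setting \ref{setting}, assume that $\hgt\D\ge m$. Then $\C$ is quasi-isomorphic to $S/\D$, and
$$\Tor^S_h(S/\D,k)_{(t,b)}\ne0\quad\Longrightarrow\quad t\le h\le b\le m .$$
In particular, $\D$ is perfect of height $m$. For every $j$, the component of $S/\D$ of $T$-degree $j$ has a linear $R$-resolution of length at most $j$.
\end{thm}

\begin{proof}
We use induction on $d$. We first check that the hypothesis passes to each $F\in\Sigma$ with $F\ne V$. Let $P$ be a minimal prime of $\D_F$. It is homogeneous, so it lies in the prime $\mathfrak Q=(F,W)S$, which contracts to $\p_F$. By Lemma \ref{localize}, $\D S_{\mathfrak Q}$ is contained in the proper ideal $(P,\ell(U'))S_{\mathfrak Q}$, whose height is at most $\hgt P+m-\dim U_F$. Hence $\hgt\D_F\ge\dim U_F$. By induction $\C_F\simeq S_F/\D_F$, and $\D_F$ is perfect of height $\dim U_F$.

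Now let $\p\ne\m$, and take $F$ and $U'$ as in Lemma \ref{localize}, so that $F\ne V$. Then $\C_\p$ is the Koszul complex of $m-\dim U_F$ elements on the Cohen-Macaulay ring $S_\p/\D_FS_\p$. As $\hgt\D\ge m$, these elements form a regular sequence locally at every prime containing them. So $\C_\p$ is acyclic. By parts (b) and (c) of Proposition \ref{complex}, $\C\simeq M:=S/\D$.

Proposition \ref{complex}(a) now gives $t\le h$ and $t\le b\le m$, and it remains to prove $h\le b$. Let $M_j$ be the component of $M$ of $T$-degree $j$. The $T$-degree $j$ strand of the minimal $S$-resolution of $M$ is a free $R$-resolution of $M_j$. Its $p^{\text{th}}$ term is a sum of modules $R(-t)$ with $t\le p$ and $t\le b\le j$. On the other hand, $M_j$ is generated in degree zero, so $\Tor^R_p(M_j,k)$ lives in degrees at least $p$. Therefore $M_j$ has a linear resolution, and
\begin{equation}\label{pd}
\Tor^R_p(M_j,k)=0\qquad\text{for }p>j .
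\end{equation}

Finally, compute $\Tor^S(M,k)$ from the Koszul complex on the $x$'s and the $T$'s, taking homology in the $x$'s first. The part of $\Tor_h^S(M,k)$ of $T$-degree $b$ then has a filtration by subquotients of the spaces
$$\bw{q}W\otimes\Tor^R_{h-q}(M_{b-q},k).$$
By \eqref{pd} these vanish if $h>b$. Thus $M$ has projective dimension at most $m$, and $\D$ is perfect of height $m$.
\end{proof}

\begin{cor}\label{local}
Theorem \ref{thmB} holds.
\end{cor}

\begin{proof}
We may assume $V\ne0$. Let $W$ be the dual of the space of linear maps $U\to V$ that send each $U_F$ into $F$, and let $\ell\colon U\to V\otimes W$ be the tautological map. It is compatible with $\Sigma$. The maps $x$ and $B$ define a homomorphism $S\to Q$ that takes the variables into $\n$, and the ideal in Theorem \ref{thmB} is $\D Q$.

Let $P$ be a minimal prime of $\D$. It is homogeneous, so $PQ\subseteq\n$. Let $\q$ be a minimal prime of $PQ$. Then $\hgt\q\le\hgt P$ by Serre's height inequality. In the present case this is reduction to the diagonal: the Artinian ring $Q_\q/PQ_\q$ is the quotient of $Q_\q\otimes_kS/P$ by $\dim S$ elements, and $Q_\q\otimes_kS/P$ has dimension $\hgt\q+\dim S/P$ at the corresponding maximal ideal.

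As $\q\supseteq\D Q$, we obtain $\hgt P\ge\hgt\q\ge m$. By Theorem \ref{perfect}, $\D$ is perfect of grade $m$. Then so is $\D Q$, by the stability of perfection \cite[3.5]{BV}.
\end{proof}

\section{Linearly presented modules of projective dimension one}\label{rees}

\begin{set}\label{modsetting}
Let $\varphi$ be an $n\times m$ matrix of linear forms in $R$ of rank $m<n$. Let $E=\coker\varphi$ and $e=n-m$. Put $U=k^m$ and $\ell(u)=[T_1\ldots T_n]\cdot\varphi u$. Let $\Sigma$ be any system on $V=R_1$ with which $\ell$ is compatible, and let $\D$ be as in Definition \ref{defD}. For a prime $\p$ of $R$, let $\delta_\p$ be the height of the ideal generated by $\D$ in $\Sym(E)\otimes_Rk(\p)$.
\end{set}

The natural choice is $U_F=\{u\mid\varphi u\text{ has entries in }F\}$. Since $S$ is Noetherian, the ideal $\D$ of the introduction arises from this choice for a suitable finite $\Sigma$. So the next result includes Theorem \ref{thmA}.

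\begin{thm}\label{main}
In Setting \ref{modsetting}, the following are equivalent.
\begin{itemize}
\item[(a)] $\J=\D$.
\item[(b)] $\J=\sqrt\D$.
\item[(c)] $\mu(E_\p)\le\hgt\p+e-1+\delta_\p$ for every homogeneous prime $\p\ne0,\m$.
\end{itemize}
If they hold, then $\R(E)$ is Cohen-Macaulay, and its bigraded Betti numbers over $S$ depend only on the system $\Sigma$. Moreover, $E$ is of fiber type with
$$\F(E)=A\Big/\sum_{F\in\Sigma}I_{c_F}(B_F),$$
and the $j^{\text{th}}$ power of $E$ has a linear resolution of length at most $j$.
\end{thm}

\begin{proof}
By \eqref{cramer} we have $\L\subseteq\D\subseteq\J$, and the three ideals agree after tensoring with $\mathrm{Quot}(R)$. The ring $\Sym(E)\otimes k(\p)$ is a polynomial ring in $\mu(E_\p)$ variables, so
\begin{equation}\label{fiberdim}
\dim\big((S/\D)\otimes_Rk(\p)\big)=\mu(E_\p)-\delta_\p .
\end{equation}

Clearly (a) implies (b). Assume (b), and let $\p\ne0$. As $\R(E)$ is a domain of dimension $d+e$, the left side of \eqref{fiberdim} is at most $d+e-1-\dim R/\p=\hgt\p+e-1$. This is (c).

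Assume (c). Let $P\ne\J$ be a minimal prime of $\D$. Then $\p=P\cap R$ is homogeneous and nonzero. Suppose that $\p=\m$, and let $\kappa$ be the fraction field of $A/(P\cap A)$. All the minors in $\D$ vanish in $\kappa$, and in particular $B_V$ has rank less than $d$ over $\kappa$. So $\D\kappa[x_1,\ldots,x_d]$ is generated by fewer than $d$ linear forms. Its contraction to $S$ is a prime that contains $\D$ and is strictly contained in $P$, a contradiction.

Hence $\p\ne\m$. Now \eqref{fiberdim} and (c) give $\dim S/P\le d+e-1$, that is, $\hgt P>m$. Thus $\hgt\D=m$. By Theorem \ref{perfect} the ideal $\D$ is perfect, hence unmixed, and so $\J$ is its only associated prime. As $\D_\J=\J_\J$, we conclude that $\D=\J$.

The remaining assertions follow from Theorem \ref{perfect}, Proposition \ref{complex}(a), and the form of the generators of $\D$.
\end{proof}

The same reasoning applies to arbitrary presentation matrices. Here we allow the elements $x$ to involve the variables $T_i$, as they do in the row case of \cite{CPW2}.

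\begin{cor}\label{nonlinear}
Let $(Q,\n)$ be a Cohen-Macaulay local domain containing $k$, and let $E$ be the cokernel of an $n\times m$ matrix $\varphi$ over $Q$ of rank $m<n$. Put $\mathfrak N=(\n,T_1,\ldots,T_n)\subseteq Q[T_1,\ldots,T_n]$. Suppose that $[T_1\ldots T_n]\cdot\varphi=x\cdot B$, where $x\colon V\to\mathfrak N$ and $B\colon U\to V\otimes\mathfrak N$ respect a system $\Sigma$ as in Theorem \ref{thmB}. Assume that $x(F)\not\subseteq\J$ for all $F\in\Sigma$, and that $\D=\L+\sum_F I_{c_F}(B_F)$ is homogeneous in the $T_i$. Then $\J=\D$ if and only if $\hgt(\D+I_m(\varphi))>m$, and in this case $\R(E)$ is Cohen-Macaulay.
\end{cor}

\begin{proof}
Cramer's rule gives $\L\subseteq\D\subseteq\J$, and these ideals agree locally at primes not containing $I_m(\varphi)$. The inequality is necessary because $\J$ is a prime of height $m$ that does not contain $I_m(\varphi)$. If it holds, then $\hgt\D=m$. So $\D_{\mathfrak N}$ is perfect by Theorem \ref{thmB}, and it equals $\J_{\mathfrak N}$ because it is unmixed. The claims follow by homogeneity.
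\end{proof}

\subsection{The condition $G_{d-1}$}
Let $d\ge3$, and suppose that $E$ satisfies $G_{d-1}$. Then $G_d$ fails only at finitely many homogeneous primes $\p_1,\ldots,\p_s$ of height $d-1$, namely the minimal primes of $\fitt_{d+e-2}(E)$ of that height. Assume that they are generated by linear forms, which is automatic if $k$ is algebraically closed.

Let $r_i$ be the rank of $\varphi$ modulo $\p_i$. The columns with entries in $\p_i$ have a Jacobian dual $B_i$ of size $(d-1)\times(m-r_i)$. Evaluating $\ell_1,\ldots,\ell_m$ at the point of $\PP^{d-1}$ defined by $\p_i$ gives $r_i$ independent linear forms in $A$. Let $\overline B_i$ be the reduction of $B_i$ modulo these forms.

\begin{cor}\label{Gd-1}
With these assumptions,
$$\J=\L+I_d(B)+\sum_{i=1}^sI_{d-1}(B_i)$$
if and only if each $I_{d-1}(\overline B_i)$ has the generic height $m-r_i-d+2$. In this case $\R(E)$ is Cohen-Macaulay, and $\J=\L:(\p_1\cap\cdots\cap\p_s)$ if $s\ge1$.
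\end{cor}

\begin{proof}
The spaces $[\p_i]_1$ and $V$ form a system, and condition (c) of Theorem \ref{main} can fail only at the $\p_i$. There $\mu(E_{\p_i})=n-r_i$, and $\delta_{\p_i}=\hgt I_{d-1}(\overline B_i)$ by Lemma \ref{localize}. So (c) says that this height is at least $m-r_i-d+2$, which is its largest possible value. The last claim follows from \eqref{cramer}.
\end{proof}

\begin{rem}
The condition at $\p_i$ is automatic if $r_i=1$, the case treated in \cite{CPW1}. Indeed, the $m-1$ columns with entries in $\p_i$ present a module over a polynomial ring in $d-1$ variables, and this module satisfies $G_{d-1}$. By Theorem \ref{main}, its special fiber is defined by $I_{d-1}(B_i)$. This ideal is therefore prime, and it has height at least $m-d+1$ because the special fiber has smaller dimension than the Rees algebra. It contains no linear form, so its height is preserved modulo one linear form.
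\end{rem}

\begin{ex}
The $5\times4$ matrix over $\mathbb Q[x_1,x_2,x_3]$ in \cite[Example 3.11]{CPW1} lies outside the main theorem of that paper. It has $\p_1=(x_2,x_3)$, $\p_2=(x_1,x_2)$, and $r_1=r_2=2$. The relations $\ell_2,\ell_3$ and $\ell_1-\ell_3,\ell_4$ give
$$B_1=\begin{pmatrix}T_1&T_2+T_3+T_4\\T_1+T_3&T_4+T_5\end{pmatrix},\qquad
B_2=\begin{pmatrix}T_1&T_1+T_5\\T_5-T_1-T_2-T_4&T_4-T_1\end{pmatrix}.$$
Their determinants are nonzero modulo $(T_1,T_5)$ and $(T_1+T_3,T_4+T_5)$, respectively. Hence $\J=\L+I_3(B)+(\det B_1,\det B_2)$, and the Rees algebra is Cohen-Macaulay.

In contrast, for the matrix of \cite[Example 3.12]{CPW1}, a column of $\overline B_1$ vanishes. So the Jacobian duals do not generate $\J$, in agreement with the computation reported there.
\end{ex}

\subsection{Matrices attached to subspace arrangements}
The following sufficient condition asks that $\coker\widetilde\varphi$ satisfy the conditions $G_s$ on the wonderful model.

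\begin{prop}\label{strict}
In Setting \ref{modsetting}, suppose that for every $u\ge1$, the set of points of $Y$ where $\widetilde\varphi$ has rank at most $m-u$ has codimension greater than $u$. Then $\J=\D$.

If $\widetilde\varphi$ has rank $m$ at every point, then $\R(E)$ is also normal. In characteristic zero, $\R(E)$ and $\F(E)$ then have rational singularities.
\end{prop}

\begin{proof}
Let $Z\subseteq Y\times\spec A$ be the scheme defined by $\widetilde\varphi$. Over a point where the rank is $m-u$, its fiber is a vector space of dimension $e+u$. So the part of $Z$ over the locus of rank $m$ is irreducible of dimension $d+e$, and the rest has smaller dimension. Since $Z$ is locally defined by $m$ equations, it is irreducible of dimension $d+e$.

The module $S/\D=H_0(\C)$ is supported on the image of $Z$, which is closed and irreducible of dimension at most $d+e$. As $\D\subseteq\J$, this gives $\sqrt\D=\J$, and Theorem \ref{main} applies.

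If the rank is $m$ everywhere, then $Z$ is a vector bundle over $Y$, and $\K$ resolves $\O_Z$. Thus $Z\to\spec\R(E)$ is a resolution of singularities with $\RG(Z,\O_Z)=\C\simeq\R(E)$. This proves the claims about $\R(E)$. The ring $\F(E)$ is the $x$-degree zero part of $\R(E)$, so the claim about it follows from \cite{Bo}.
\end{proof}

Let $V_1,\ldots,V_\nu$ be arbitrary nonzero subspaces of $V$, and let $\gamma_j$ be a column vector whose entries form a basis of $V_j$. For a scalar $\nu\times m$ matrix $C$ of rank $m$, put
$$\psi=\operatorname{diag}(\gamma_1,\ldots,\gamma_\nu)\cdot C ,$$
where the first factor is block diagonal. Let $\Sigma$ consist of $V$ and the sums of the $V_j$, with
$$U_F=\{u\in k^m\mid (Cu)_j=0\text{ whenever }V_j\not\subseteq F\}.$$

\begin{cor}\label{arrangements}
The equality $\J=\D$, and hence all the conclusions of Theorem \ref{main}, hold in each of the following cases.
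\begin{itemize}
\item[(a)] $\varphi=\psi$, provided that $\psi$ has more than $m$ rows. Here $\R(E)$ is also normal.
\item[(b)] $k$ is infinite and $\varphi=\Pi\psi$, where $\Pi$ is a general scalar matrix with $n>m$ rows.
\end{itemize}
\end{cor}

\begin{proof}
Fix $y\in Y$, and use the notation of \eqref{basis}. Let $i(j)$ be the largest $i$ with $V_j\subseteq G_i$, or $0$ if there is none. By Lemma \ref{wonderful}(a), $\gamma_j=\zeta_{i(j)}\gamma_j'$, where $\gamma'_j$ is regular and nonzero at $y$.

For $u\in U^{(i)}$, the $j^{\text{th}}$ block of $\widetilde\psi(u/\zeta_i)$ is $(Cu)_j\,(\zeta_{i(j)}/\zeta_i)\,\gamma_j'$. It is zero if $i(j)<i$, and it vanishes at $y$ if $i(j)>i$. So at $y$, different summands of \eqref{basis} map into different sets of blocks. If $u\in U^{(i)}$ maps to zero, then $(Cu)_j=0$ for all $j$ with $i(j)\le i$. Hence $u\in U_{G_{i+1}}$, and so $u=0$. Thus $\widetilde\psi$ has rank $m$ everywhere, and (a) follows from Proposition \ref{strict}.

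For each $y$, the linear map $\Pi\mapsto\Pi\,\widetilde\psi(y)$ is onto the space of $n\times m$ matrices. So the pairs $(y,\Pi)$ for which the rank is at most $m-u$ have codimension $u(e+u)$. For general $\Pi$, the corresponding locus in $Y$ has codimension at least $u(e+u)>u$, and Proposition \ref{strict} gives (b).
\end{proof}

\begin{ex}
(i) Take $C$ to be the identity in (b). Then $\varphi$ is a general matrix whose $j^{\text{th}}$ column has entries in $V_j$. If $n=m+1$ and every $V_j$ has dimension at least two, then $E$ is a perfect ideal of height two. The condition $G_{c_F+1}$ fails at $\p_F$ whenever $F$ contains at least $c_F$ of the $V_j$, so these ideals can fail it along any prescribed arrangement of subspaces of codimension at least two.

(ii) Take $V_j=k\alpha_j$ in (a), for linear forms $\alpha_j$. If the $\alpha_j$ are pairwise independent and the columns of $C$ span the vectors with coordinate sum zero, then $E$ is the ideal of $(\nu-1)$-fold products of the $\alpha_j$. We recover that it is of fiber type with Cohen-Macaulay Rees algebra \cite{GST}. For arbitrary $C$, the spectrum of $\F(E)$ is the closure of the set of vectors $(w_j/\alpha_j(x))_j$ with $wC=0$. This is an affine chart of the Schubert variety of a pair of linear spaces introduced by Berget and Fink \cite{BF}.
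\end{ex}

\subsection{Questions and limits of the theorem}
Let $I$ be a linearly presented perfect ideal of height two that satisfies $G_{d-1}$ but not $G_d$. Suppose that $I_{n-d+1}(\varphi)$ has a unique minimal prime $\p$, and that $\varphi$ has rank $r\ge2$ modulo $\p$. It is asked in \cite[Question 3.13]{CPW1} whether $\J=\L:\p^r$. When the criterion of Corollary \ref{Gd-1} holds, one already has $\J=\L:\p$. In general, the answer is negative.

\begin{ex}\label{counter}
Over $k[x,y,z]$, let $\varphi$ be the $5\times4$ matrix with
$$\ell_1=xT_1-yT_4,\quad \ell_2=xT_2-yT_5,\quad \ell_3=yT_1+xT_2-zT_4,\quad \ell_4=yT_2+xT_3-zT_5 .$$
On the line $z=0$ it has rank $4$, except at $(1:0:0)$, where it has rank $3$. On the chart $z=1$ we may eliminate $T_4$ and $T_5$, and we are left with
$$wT_1-vT_2,\qquad wT_2-vT_3,\qquad\text{where } w=x-y^2,\quad v=xy .$$
So $I=I_4(\varphi)$ is perfect of height two and satisfies $G_2$ but not $G_3$. The only minimal prime of $I_3(\varphi)$ is $\p=(x,y)$, and $r=2$.

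The form $T_1T_3-T_2^2$ lies in $\J$. On the chart, any element of $k[x,y]$ that multiplies it into $\L$ lies in $(w,v)=(x-y^2,y^3)$, and this ideal does not contain $y^2$. Hence $\J\ne\L:\p^2$.
\end{ex}

The special fiber is Cohen-Macaulay in the setting of \cite{CPW1}, and by Proposition \ref{strict} it is so in characteristic zero for the matrices of Corollary \ref{arrangements}(a). Our argument bounds the length of the whole resolution of $\R(E)$. It does not give the sharper bound that this property would require for the strand of $x$-degree zero.

\begin{quest}
Do the equivalent conditions of Theorem \ref{thmA} imply that $\F(E)$ is Cohen-Macaulay?
\end{quest}

\end{document}
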